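\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cB{{\mathcal B}}
\def\eps{{\varepsilon}}
\def\pnew{{p\text{-}\mathrm{new}}}
\def\pold{{p\text{-}\mathrm{old}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[$\cL$-invariants via the leading form of the characteristic series]
{$\cL$-invariants via the leading form of the characteristic series of $U_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anni, B\"ockle, Gr\"af and Troya showed that the $\cL$-invariants of the $p$-new eigenforms of a given weight, level and Atkin-Lehner sign are the roots of an explicit polynomial, formed from higher derivatives of the characteristic series of $U_p$. In this article, we give a short proof of their theorem, for every prime, tame level and even weight. One change of basis exhibits the term of lowest degree of the series, and the theorem follows by comparing coefficients. The argument needs no estimate for Hecke eigenvalues and no factorization of the series according to slopes.
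\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime not dividing $N$, and let $f$ be a cuspidal eigenform for $\Gamma_0(pN)$, of even weight $k\geq 2$ and new at $p$. Its $\cL$-invariant $\cL_p(f)$ is the constant in the exceptional zero conjecture of Mazur, Tate and Teitelbaum \cite{mtt}. If $\alpha(\kappa)$ is the eigenvalue of $U_p$ on the $p$-adic family through $f$, then
\begin{equation}\label{gs}
\cL_p(f)=-2\,\alpha'(k)/\alpha(k).
\end{equation}
This is the formula of Greenberg and Stevens \cite{gs}; see \cite{colmez} for arbitrary weight.

The characteristic series $P^\dagger(\kappa,t)$ of $U_p$ on overconvergent cusp forms can be computed by algorithms of Lauder \cite{lau} and Vonk \cite{vonk}, so it is useful to express \eqref{gs} in terms of this series. Coleman, Stevens and Teitelbaum \cite{cst} did so when $\alpha(k)^{-1}$ is a simple zero of $P^\dagger(k,t)$. This is rare, because $\alpha(k)=\pm p^{(k-2)/2}$ for every $f$. The general case is the main theorem of Anni, B\"ockle, Gr\"af and Troya \cite[Theorem~3.6]{abgt}: the elementary symmetric functions of the $\cL$-invariants with a given value of $\alpha(k)$ are explicit multiples of the quotients $\partial_\kappa^nP^\dagger/\partial_t^nP^\dagger$.

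Their proof excludes the $p$-oldforms by Deligne's proof of the Ramanujan conjecture. It then factors $P^\dagger$ according to slopes near $k$, separates the Coleman families to split off one linear factor for each eigenform, and sorts the terms in the multinomial Leibniz expansion of the product. The closest later work that we know of is that of An \cite{an}, motivated by a conjecture of Bergdall and Pollack \cite{bp}. For suitable residual representations, An writes $U_p$ as a diagonal matrix on the families of slope $(k-2)/2$. Linear relations among the Taylor coefficients of the characteristic polynomial of $U_p^2$ then give the symmetric functions of the $\cL$-invariants.

In this article, we prove the theorem of \cite{abgt} in its full generality with lighter tools. A comparison of two $q$-expansions takes the place of Deligne's theorem. The families are used as vectors: they are linearly independent in weight $k$, so they begin a basis in which $U_p$ is block triangular. No slope factorization is needed, and it does not matter whether their eigenvalues coincide. Finally, we keep only the homogeneous part of lowest degree of $P^\dagger$ at $(k,\alpha(k)^{-1})$, its \emph{leading form}, so no product has to be differentiated. The two substantial inputs that we share with \cite{abgt} are Coleman's classicality theorem and the existence of the families, without which \eqref{gs} has no meaning.

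Each of these devices has a history. The $q$-expansion argument rests on Serre's description of newforms by traces \cite[\S3.1]{serre73}, and its conclusion is contained in a theorem of Deo and Medvedovsky \cite[Theorem~A and Proposition~5.1]{dm}; we include the few lines of proof. The change of basis is the usual deflation of a matrix by known eigenvectors. Reading the slopes of the branches of a plane curve from its leading form is the classical use of the tangent cone.

Section~\ref{sec2} collects the standard background, and Section~\ref{sec3} contains the whole proof. Section~\ref{sec4} is independent of it, and gives a short proof of the congruence used in \cite{abgt} to evaluate the derivatives numerically.

\section{Classical forms and overconvergent families}
\label{sec2}

We fix a prime $p$, an integer $N\geq 1$ prime to $p$ and an even integer $k\geq 2$, and write $\cS=\cS_k(\Gamma_0(pN))$. Let $W_p$ be the Atkin-Lehner involution at $p$ and let $\Tr\colon\cS\to\cS_k(\Gamma_0(N))$ be the trace. Writing out coset representatives gives
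\begin{equation}\label{trace}
\Tr W_p=W_p+p^{1-k/2}U_p,\qquad
W_ph=p^{k/2}h(q^p)\quad\text{for }h\in\cS_k(\Gamma_0(N)),
\end{equation}
see \cite[Sections 3.1 and 4]{dm}. For the Petersson product, $W_p$ is self-adjoint and $\Tr$ is a multiple of the adjoint of the inclusion. Hence $\cS$ is the direct sum of
\[
\cS^{\pold}=\cS_k(\Gamma_0(N))+W_p\,\cS_k(\Gamma_0(N))
\quad\text{and}\quad
\cS^{\pnew}=\ker(\Tr)\cap\ker(\Tr W_p).
\]
By \eqref{trace} both summands are $U_p$-stable, and $U_p=-p^{(k-2)/2}W_p$ on the second. All this is defined over $\QQ$. From now on our coefficient field is a finite extension $K$ of $\QQ_p$ containing the coefficients of the newforms of weight $k$ and level dividing $pN$.

The $p$-adic weights near $k$ are the characters $z\mapsto z^k\exp(s\log z)$ of $\ZZ_p^\times$ with $s$ small. We denote them by $\kappa=k+s$, so that $\partial_\kappa=\partial_s$. Let $R$ be the ring of analytic functions over $K$ on a small closed disc around $s=0$, and let $M$ be the Banach $R$-module of families of overconvergent cusp forms of level $\Gamma_0(pN)$ over this disc, with a fixed small radius of overconvergence. Its fibre $M/sM$ is the corresponding space in weight $k$, and contains $\cS$. The operator $U_p$ is compact on $M$, and
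\[
P^\dagger(\kappa,t)=\det(1-t\,U_p\mid M).
\]
We recall what this determinant is, see \cite{cole} and \cite[Section~2 and Part~II]{buz}. The module $M$ is a direct summand of the module $\cB(R)$ of null sequences in $R$, and one extends $U_p$ by zero on a complement. For a compact operator $U$ on $\cB(R)$, the series $\det(1-tU)$ is the limit of the upper left minors of the matrix of $1-tU$. It is entire in $t$, is compatible with shrinking the disc, and is unchanged when $U$ is conjugated by a continuous automorphism.

On each component of weight space, the coefficients of $P^\dagger$ lie in $\ZZ_p[\![w]\!]$, where $w=\kappa(\gamma)-1$ and $\gamma$ is a topological generator of $1+2p\ZZ_p$, see \cite[Appendix~I]{cole}. In particular, the series $\partial_\kappa^nP^\dagger(k,t)$ have coefficients in $\QQ_p$.

\begin{thm}[{Coleman classicality, \cite[Theorem 6.1]{class}, \cite{class2}}]\label{classicality}
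Let $a\in K^\times$ with $v_p(a)<k-1$. The generalized $a$-eigenspace of $U_p$ on overconvergent cusp forms of weight $k$ consists of classical cusp forms. Hence the order of $P^\dagger(k,t)$ at $t=a^{-1}$ is the algebraic multiplicity of $a$ as an eigenvalue of $U_p$ on $\cS$.
\end{thm}

For the cuspidal version see \cite[Section 2.1.2]{bela}. The last assertion follows from the first by \cite[Proposition 12]{serre62}.

\section{$\cL$-invariants and the leading form of the characteristic series}
\label{sec3}

Fix a sign $\eps\in\{\pm1\}$, let $\cS^{\pnew,\eps}$ be the $\eps$-eigenspace of $W_p$ on $\cS^{\pnew}$, and put
\[
a=-\eps\,p^{(k-2)/2},\qquad d=\dim\cS^{\pnew,\eps}.
\]

We first recall how the $\cL$-invariants are defined. By \cite{al}, the space $\cS^{\pnew,\eps}$ has a basis $f_1,\dots,f_d$ consisting of the forms $g(q^r)$, where $g$ is a newform of level $pN'$ with $U_pg=ag$ and $rN'\mid N$. Over a small enough disc, each such $g$ is the weight $k$ member of a Coleman family $G$ of eigenforms of level $\Gamma_0(pN')$, see \cite[Section~B5]{cole}, or \cite[Proposition~2.6]{berg} and Remark~\ref{dictionary}. Its image $G(q^r)\in M$ under the degeneracy map is a family through $g(q^r)$ with the same eigenvalues away from $N$. We thus have $F_1,\dots,F_d\in M$ and $a_1,\dots,a_d\in R$ with
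\begin{equation}\label{families}
F_i\equiv f_i \bmod s,\qquad U_pF_i=a_iF_i,\qquad
a_i\equiv a\bigl(1-\tfrac12\cL_p(f_i)\,s\bigr) \bmod s^2.
\end{equation}
The last congruence is \eqref{gs}, which serves here, as in \cite{abgt}, as the definition of $\cL_p(f_i)$. It involves only the eigensystem of $f_i$ away from $N$, so every basis of eigenforms gives the same $d$ numbers up to order.

The proof has two preparatory steps.

\begin{lem}\label{order}
The series $P^\dagger(k,t)$ vanishes to order exactly $d$ at $t=a^{-1}$.
\end{lem}

\begin{proof}
Let $f\in\cS$ satisfy $U_pf=af$. By \eqref{trace}, the cusp form
\[
h=\Tr(W_pf)=W_pf-\eps f
\]
has level $N$ and satisfies $p^{k/2}h(q^p)=W_ph=-\eps h(q)$. Comparing orders of vanishing at $q=0$ gives $h=0$. Thus $W_pf=\eps f$ and $\Tr f=\eps\Tr(W_pf)=0$, so $f$ is $p$-new. It follows that $a$ is not an eigenvalue of $U_p$ on $\cS^{\pold}$. On $\cS^{\pnew}$, where $U_p=-p^{(k-2)/2}W_p$, it has algebraic multiplicity $d$. As $v_p(a)=(k-2)/2<k-1$, Theorem~\ref{classicality} applies.
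\end{proof}

Put $u=1-at$. An entire series in $t$ over $R$ has a Taylor expansion in $K[\![s,u]\!]$ at the point $(\kappa,t)=(k,a^{-1})$.

\begin{prop}\label{leading}
There is a constant $C\neq 0$ such that
\[
P^\dagger(\kappa,t)\equiv C\prod_{i=1}^d\bigl(u+\tfrac12\cL_p(f_i)\,s\bigr) \mod (s,u)^{d+1}.
\]
\end{prop}

\begin{proof}
View $F_1,\dots,F_d$ as column vectors in $\cB(R)$. Their values $f_1,\dots,f_d$ at $s=0$ are linearly independent. After renumbering the coordinates, their first $d$ rows therefore form a matrix $A$ that is invertible at $s=0$, hence invertible over $R$ once we shrink the disc. Let $B$ consist of the remaining rows. Then
\[
\Phi=\begin{pmatrix}A&0\\ B&1\end{pmatrix},\qquad\text{with inverse}\qquad
\begin{pmatrix}A^{-1}&0\\ -BA^{-1}&1\end{pmatrix},
\]
is a continuous automorphism of $\cB(R)$ whose first $d$ columns are the eigenvectors $F_i$. Hence
\[
\Phi^{-1}U_p\Phi=\begin{pmatrix}\diag(a_1,\dots,a_d)&*\\ 0&U'\end{pmatrix}
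\]
with $U'$ compact, and $P^\dagger(\kappa,t)=\det(1-tU')\prod_{i}(1-a_it)$. By \eqref{families},
\[
1-a_it=1-\frac{a_i}{a}(1-u)\equiv u+\tfrac12\cL_p(f_i)\,s \mod (s,u)^2.
\]
This proves the congruence, with $C$ the value of $\det(1-tU')$ at $s=u=0$. Setting $s=0$ gives $P^\dagger(k,t)=Cu^d+O(u^{d+1})$, so $C\neq0$ by Lemma~\ref{order}.
\end{proof}

We come to the main theorem. Its quotients are formed as meromorphic functions of $t$ and only then evaluated, since for $n<d$ numerator and denominator both vanish at $t=a^{-1}$.

\begin{thm}[{\cite[Theorem 3.6]{abgt}}]\label{poly}
For $0\leq n\leq d$, the number
\[
c_n=(2a)^n\binom{d}{n}\,
\frac{\partial_\kappa^nP^\dagger(k,t)}{\partial_t^nP^\dagger(k,t)}\bigg\vert_{t=a^{-1}}
\]
is a well-defined element of $\QQ_p$, and the polynomial $\mathcal{Q}^\eps_{p,k}(x)=\sum_{n=0}^dc_nx^{d-n}$ satisfies
\[
\mathcal{Q}^\eps_{p,k}(x)=\prod_{i=1}^d\bigl(x-\cL_p(f_i)\bigr).
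\]
\end{thm}

\begin{proof}
Let $\sigma_n$ be the $n$-th elementary symmetric function of the $\cL_p(f_i)$. Take the coefficients of $s^n$ and of $s^0$ in Proposition~\ref{leading}. Since $\partial_t=-a\,\partial_u$, they give
\begin{align*}
\partial_\kappa^nP^\dagger(k,t)&=n!\,C\,2^{-n}\sigma_n\,u^{d-n}+O(u^{d-n+1}),\\
\partial_t^nP^\dagger(k,t)&=n!\,C\,(-a)^n\binom dn u^{d-n}+O(u^{d-n+1}).
\end{align*}
As $C\neq0$, the quotient is regular at $u=0$ and $c_n=(-1)^n\sigma_n$, which is the asserted identity. Both series have coefficients in $\QQ_p$ and $a\in\QQ_p$, so $c_n\in\QQ_p$.
\end{proof}

\begin{rem}
The coefficients of $s^nu^{d-n}$ and $u^d$ in Proposition~\ref{leading} also give
\[
c_n=(2a)^n\binom dn\,
\frac{\partial_\kappa^n\partial_t^{d-n}P^\dagger(k,a^{-1})}{\partial_t^dP^\dagger(k,a^{-1})}.
\]
Here the denominator is a non-zero number, the same for all $n$.
\end{rem}

\begin{rem}\label{dictionary}
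In \cite{abgt} and \cite{berg}, the family through an eigenform is specified by its eigenvalues, as the unique local section of the weight map of the eigencurve through the corresponding point. For convenience we recall why this agrees with our description. Near the point of a newform $g$ of level $pN'$, the cuspidal eigencurve of tame level $N'$ is by construction the spectrum of a Hecke algebra acting faithfully on a finite free $R$-module of families. A section is an $R$-valued character of this algebra. It has an eigenvector over the fraction field of $R$, which can be scaled to a family $G$ not divisible by $s$. The diamond operators have finite order and fix $g$, so they fix $G$. By classicality and multiplicity one, $G \bmod s$ is a non-zero multiple of $g$. In the other direction, the eigenvalues of $G(q^r)$ define a section in tame level $N$ through the point of $g(q^r)$.
\end{rem}

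\section{Approximating the derivatives}
\label{sec4}

To compute $\mathcal{Q}^\eps_{p,k}$, one replaces the derivatives in $\kappa$ by finite differences. In \cite[Theorem~5.1]{abgt} the congruence below is obtained modulo $p^{m+1}$ from a theorem of Gouv\^ea and Mazur. The familiar argument for the Kummer congruences gives it directly, with a slightly better modulus.

\begin{prop}
Let $m,n\geq0$, with $m\geq1$ if $p=2$, so that $\delta=(p-1)p^m$ is even. Then
\[
\delta^{-n}\sum_{j=0}^n(-1)^{n-j}\binom njP^\dagger(k+j\delta,t)
\equiv\partial_\kappa^nP^\dagger(k,t) \mod p^{m+n+1}.
\]
\end{prop}

\begin{proof}
The weights $k+j\delta$ lie in one component of weight space, on which each coefficient of $P^\dagger$ is a series $b\in\ZZ_p[\![w]\!]$. Both sides can be computed term by term in $b$, so we may assume that $b$ is a polynomial and then, by linearity, a power of $1+w$. Thus $b(\kappa)=z^\kappa$ with $z\in1+2p\ZZ_p$. With $\ell=\log z\in 2p\ZZ_p$, the two sides become $z^k\bigl((z^\delta-1)/\delta\bigr)^n$ and $z^k\ell^n$. For $i\geq1$ we have $v_p((i+1)!)\leq i/(p-1)<v_p(\ell^i)$, and therefore
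\[
\frac{z^\delta-1}{\delta}=\ell\sum_{i\geq0}\frac{\delta^i\ell^i}{(i+1)!}\in\ell\,(1+p^{m+1}\ZZ_p).
\]
Raising to the $n$-th power gives the result.
\end{proof}

\end{document}
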